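\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Unit-Contrast Qubit Oscillations from Anisotropic Transverse Noise at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anisotropic transverse noise makes the purity of a precessing qubit oscillate with a small amplitude $R$. We show that a coupling of strength $\varepsilon$ to a memory qubit converts this ripple into an oscillation of unit contrast and frequency $\varepsilon R$. The noise stays on throughout, and may come from any weak, stationary Gaussian bath with sufficiently fast decay of correlations, classical or quantum. For $\varepsilon$ far above the noise rate and far below the qubit frequency, we prove that the resulting detection time $\pi/\varepsilon R$ is asymptotically optimal, prefactor included, among all adaptive and ancilla-assisted protocols with the same coupling limit. When the noise relaxes the qubit, protocols built from preprogrammed transverse drives and dispersive coupling are slower by an unbounded factor.
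\end{abstract}

\maketitle

Relaxation and dephasing measurements reveal how much noise a qubit sees at each frequency~\cite{Degen,Bylander}. They usually miss the direction of that noise in the Bloch-sphere XY plane, because Larmor precession averages over it. Rower \emph{et al.}~\cite{Rower} showed that the direction survives beyond the rotating-wave approximation, as an oscillation of the state purity at twice the qubit frequency. They observed it with injected, rapidly gated noise and calculated it for white and quasistatic noise. They did not observe it for native noise, and named its small size and the presence of noise during state preparation as possible obstacles. Related oscillations have since been derived for continuously driven qubits~\cite{Afonso}. Modulation can make the responsible nonsecular terms resonant~\cite{Shahmoon,Govia}, but a large effect from frequency modulation requires a strength comparable to the qubit frequency~\cite{Shahmoon}. Multiaxis spectroscopy relies on fast pulses~\cite{PazSilva}, and general limits on estimating or discriminating dissipative dynamics permit controls of unrestricted strength~\cite{Demkowicz,Brady,Salzmann}.

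This leaves a basic question. If the noise cannot be switched off and every control is weak compared with the qubit frequency, how large can the signature of anisotropy be made, and how quickly?

Our answer rests on a geometric picture. Anisotropic noise deforms the Larmor circle of a sensor qubit into an ellipse. The mean Bloch vector therefore has a small counter-rotating component, whose length $R$ is also the amplitude of the purity oscillation. Let a memory qubit couple with strength $\varepsilon$ to this component alone. The main precession, at frequency $\omega$, is then detuned from the coupling by $2\omega$. During one sensor lifetime the memory gains a phase of order $\varepsilon/\omega$, but loses coherence only at order $(\varepsilon/\omega)^2$. If the sensor is repeatedly refreshed, the phase reaches $\pi$ before the memory dephases. Accumulating an expectation value on a pointer is an established idea~\cite{Aharonov,Lloyd}, as is memory-assisted sensing of coherent signals~\cite{Zaiser,Kannan}. Here the signal is the noise itself, and the counter-rotating coupling separates it from the decoherence that it causes.

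This Letter establishes three results. We give a sequence that produces unit-contrast oscillations from always-on noise. We determine the best distinguishability of anisotropy that any protocol can reach in a given time, and find that the sequence attains it. Finally, we show that conventional controls fall short of this limit. The results are analytical, and complete derivations are in the Supplemental Material.

We consider the two-level Hamiltonian of Ref.~\cite{Rower}, extended to quantum noise and to an apparatus ($\hbar=1$):
\begin{equation}\label{eq:H}
H_{\rm tot}=\frac{\omega}{2}\sigma_z+\sigma_+B(t)+\sigma_-B^\dagger(t)+H_c(t)+H_A(t).
\end{equation}
For classical noise, $B=\eta_x-i\eta_y$. The apparatus is noiseless and has any finite size. Its own dynamics $H_A$ is unrestricted and may include measurement and feedback. All drives on the sensor and all couplings to it are contained in $H_c$, which may vary arbitrarily fast but obeys
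\begin{equation}\label{eq:limit}
\|H_c(t)\|\le\varepsilon/2 .
\end{equation}

The bath is stationary and Gaussian with zero mean. With $B_+=B$ and $B_-=B^\dagger$, its correlation functions are $C_{jk}(s)=\langle B_j(s)B_k(0)\rangle$, and it is isotropic when $C_{++}=0$. We define a noise rate $\Gamma$ and a correlation time $\tau_c$, both assumed finite, by
\begin{equation}
\begin{split}
\Gamma&=4\sum_{jk}\int_0^\infty|C_{jk}(s)|\,ds,\\
\Gamma\tau_c^2&=4\sum_{jk}\int_0^\infty s^2|C_{jk}(s)|\,ds .
\end{split}
\end{equation}
White noise has $\tau_c=0$. The small parameter throughout is
\begin{equation}
\delta=\frac{\varepsilon}{\omega}+\frac{\Gamma}{\varepsilon}.
\end{equation}
Constants in $\mathcal O(\cdot)$ depend only on an upper bound for $\omega\tau_c$, unless we say otherwise. In particular, $\omega\tau_c$ need not be small.

Without control, the Bloch--Redfield equation~\cite{Breuer} gives an equatorial state a purity ripple at $2\omega$ of amplitude
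\begin{equation}\label{eq:R}
R=\frac{|G|}{2\omega},\quad
G=\int_0^\infty\langle\{B(s),B(0)\}\rangle e^{-i\omega s}\,ds .
\end{equation}
For noise along one axis with correlation $\langle\eta^2\rangle e^{-|s|/\tau_0}$, this is $R=\langle\eta^2\rangle\tau_0/(\omega\sqrt{1+\omega^2\tau_0^2})$. Its limits for small and large $\omega\tau_0$ are the two $2\omega$ amplitudes of Ref.~\cite{Rower}. Resolving the ripple against a shot-to-shot variance of order one takes about $R^{-2}$ repetitions.

Our sequence uses a memory qubit $M$, initialized along $\hat x$, and a helper qubit of frequency $\omega$. Each period has three steps. First, the helper is prepared on the equator with rotating-frame phase $\psi$ and swapped into the sensor, which takes a time $\pi/\varepsilon$. Second, the counter-rotating coupling
\begin{equation}\label{eq:coupling}
H_c=\frac{\varepsilon}{2}Z_M\,(\sigma_x\cos\omega t-\sigma_y\sin\omega t)
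\end{equation}
acts for a time $\tau$, the multiple of $2\pi/\sqrt{4\omega^2+\varepsilon^2}$ nearest to $1/(\varepsilon\sqrt\delta)$. This choice disentangles the memory from a noiseless sensor at the end of the step. Third, a wait shorter than $\pi/\omega$ brings the period to an odd multiple of $\pi/2\omega$. This cancels the contribution of isotropic noise between consecutive periods.

Our first result is that the memory coherence $c=\langle X_M-iY_M\rangle$ after a total time $T$ is
\begin{equation}\label{eq:osc}
\begin{split}
c(T)&=e^{-i\Omega T}+\mathcal O\big(\delta+\sqrt\delta\,\Gamma\varepsilon T/\omega\big),\\
\Omega&=\varepsilon R\sin(\psi+\arg G)
\end{split}
\end{equation}
(Supplemental Material Section~\ref{sec:memory}). For a fixed spectral shape with $G\ne0$, the memory completes any fixed number of oscillations at frequency $\varepsilon R$ with contrast $1-\mathcal O(\sqrt\delta)$. For isotropic noise, $\Omega=0$. Two values of $\psi$ that differ by $\pi/2$ determine both the magnitude and the phase of $G$. The noise acts during every step, including state preparation, and it may have acted for any length of time before the sequence starts.

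To decide whether a faster protocol exists, we compare two baths that share the isotropic correlations $C_{+-}$ and $C_{-+}$ but have different values $G_0$ and $G_1$. They have the same golden-rule rates and the same Lamb shift. Put $\Delta=|G_1-G_0|/2\omega$. Then $\Delta=R$ for a bath and its isotropic counterpart, and $\Delta=2R$ for the same noise directed along $\hat x$ or along $\hat y$. Let $D(T)$ be the trace distance between the two final states of sensor and apparatus, so that the least probability of guessing the bath wrongly is $(1-D)/2$. We allow any initial state uncorrelated with the bath and any final measurement. Our second result is
\begin{equation}\label{eq:opt}
\sup_{\rm protocols}D(T)=\sin\frac{\varepsilon\Delta T}{2}+\mathcal O(\sqrt\delta),
\quad 0\le\varepsilon\Delta T\le\pi ,
\end{equation}
where the constant also depends on $\Gamma/\omega\Delta$ (Section~\ref{sec:bound}). The supremum is over everything permitted by Eqs.~(\ref{eq:H}) and (\ref{eq:limit}), including entanglement, error correction and adaptive control. Our sequence attains it. As $\delta\to0$, the shortest time for identifying the bath with vanishing error is therefore
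\begin{equation}\label{eq:Tstar}
T_*=\frac{\pi}{\varepsilon\Delta}.
\end{equation}
The reason for the bound is that, after a small change of variables, anisotropy appears as a correction to the control Hamiltonian of norm at most $\varepsilon R/2$. Its remaining effect is a change of the jump operators, which accumulates only diffusively.

Our third result concerns conventional protocols, by which we mean those with
\begin{equation}\label{eq:conv}
H_c=v(t)\sigma_++v^*(t)\sigma_-+\sigma_z\otimes A(t).
\end{equation}
Here $v(t)$ is a preprogrammed classical drive and $A(t)$ is any Hermitian operator on the apparatus. Within the limit (\ref{eq:limit}), this class contains Ramsey and spin-locking experiments, frequency modulation and dispersive readout. Suppose that the decay or excitation rate of the sensor is at least a fixed fraction of $\Gamma$. Then every such protocol obeys
\begin{equation}\label{eq:slow}
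D(T)=\mathcal O\Big(\sqrt{\delta\,\Gamma\varepsilon T/\omega}+\Gamma/\omega\Big),
\end{equation}
with a constant that depends on that fraction (Section~\ref{sec:conv}). For a fixed spectral shape, it needs a time at least of order $T_*/\delta$. When $\Gamma\le\varepsilon^2/\omega$, this is $\omega^2/\Gamma\varepsilon^2$, compared with $\omega/\Gamma\varepsilon$ for our sequence.

We turn to the practical meaning of these results. White noise along one axis has $R=1/(4\omega T_1)$. For illustration, take $\omega/2\pi=244$~MHz as in Ref.~\cite{Rower}, with $T_1=100~\mu$s and $\varepsilon/2\pi=10$~MHz. Then $R\approx1.6\times10^{-6}$ and $R^{-2}\approx4\times10^{11}$, while $T_*\approx31$~ms for a single run. These are leading-order values, and we have not evaluated the constants in the error terms. The signal grows coherently here without violating the linear-in-time bounds on Fisher information~\cite{Demkowicz,Brady}, since unrestricted control would already succeed in a time of order $1/\Gamma$.

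The gain has a cost. The memory must stay coherent for about $\omega/\varepsilon$ sensor lifetimes, and the weak controls must be timed to the Larmor phase. The proofs do not cover strong noise, strictly quasistatic noise, or $1/f$ noise without a cutoff. They also concern a true two-level sensor, such as a spin. In a multilevel circuit, higher levels can contribute at the same order. In fluxonium, moreover, a gauge transformation turns offset-charge noise into a term linear in the flux~\cite{Koch}, so we do not claim that the sequence separates those two sources.

To conclude, the purity oscillation caused by anisotropic transverse noise can be converted from a small, fast ripple into a slow oscillation of unit contrast, using weak control and no gating of the noise. The ripple amplitude $R$ also fixes the ultimate cost of detecting the anisotropy: with coupling $\varepsilon$, a time $\pi/\varepsilon R$ is asymptotically necessary and sufficient.

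\onecolumngrid
\begin{center}\textbf{SUPPLEMENTAL MATERIAL}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Model and Conventions}

We work in the interaction picture of $\omega\sigma_z/2+H_A$. In this picture the control is written $H(t)$, with $\|H\|\le\varepsilon/2$ and $H=0$ for $t<0$. The noise term is $\sum_{j=\pm}s_j(t)B_j(t)$, where $s_j(t)=e^{ij\omega t}\sigma_j$. Measurement and feedback in the apparatus are represented unitarily with extra registers. No estimate below depends on the dimension of the apparatus.

The state $\rho$ of sensor and apparatus is uncorrelated with the bath at some time $t_0\le0$. We measure Hamiltonians and jump operators in the operator norm, states in the trace norm $\|\cdot\|_1$, and maps in the induced trace norm. A map written with ``$\hc$'' is defined on Hermitian operators and extended linearly. When two baths are compared, $\Gamma$ and $\Gamma\tau_c^2$ denote common upper bounds. We use repeatedly
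\begin{equation}
\frac{\Gamma}{\omega}\le\frac{\delta^2}{4},\qquad
\frac{\Gamma^2}{\omega}+\frac{\Gamma\varepsilon^2}{\omega^2}=\delta\,\frac{\Gamma\varepsilon}{\omega}.
\end{equation}

The correlation functions satisfy $C_{jk}(s)^*=C_{-k,-j}(-s)$. Their spectra $S_{jk}(\nu)=\int_{-\infty}^\infty C_{jk}(s)e^{i\nu s}ds$ are bounded in modulus by $\Gamma$. The matrix with entries $S_{j,-k}(\nu)$ is positive semidefinite, so
\begin{equation}\label{s:pos}
S_{j,-j}(\nu)\ge0,\qquad |S_{jj}(\nu)|^2\le S_{j,-j}(\nu)\,S_{-j,j}(\nu).
\end{equation}
The rates $\Gamma_j=S_{j,-j}(j\omega)$ describe decay ($j=+$) and excitation ($j=-$). Either or both may vanish.

We write $\mathcal H\rho=-i[H,\rho]$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Direct expansion gives
\begin{equation}\label{s:id}
\mathcal D[L+l]\rho=\mathcal D[L]\rho+\mathcal D[l]\rho+\big([l\rho,L^\dagger]+\hc\big)+[J(L,l),\rho],
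\qquad J(L,l)=\tfrac12(L^\dagger l-l^\dagger L).
\end{equation}

\section{Master Equation and Its Error}\label{sec:master}

We first bound the error of the Bloch--Redfield equation for arbitrary control. Bounds of this kind are due to Refs.~\cite{Nathan,Mozgunov}. We include a short derivation of the trace-norm form that we need.

Let $U(t,t')$ be the propagator of $H$, and let a tilde denote its interaction picture. In that picture, let $\varrho(t)$ be the joint state including the bath, and $\mathcal U(t,t')$ the unitary conjugation that propagates it. Then $\dot{\tilde\rho}=-i\sum_j[\tilde s_j(t),\tr_B B_j(t)\varrho(t)]$. After the bath trace, the Dyson series converges absolutely, since its terms of order $2n$ total at most $[\Gamma(t-t_0)]^n/n!$. By Wick's theorem, $B_j(t)$ contracts with one earlier bath operator, on the left or on the right of the state. Resumming the other operators gives the exact equation
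\begin{equation}\label{s:wick}
\dot{\tilde\rho}(t)=-\sum_{jk}\int_{t_0}^t dt'\,C_{jk}(t-t')\,[\tilde s_j(t),w_k(t,t')]+\hc,
\qquad w_k(t,t')=\tr_B\,\mathcal U(t,t')[\tilde s_k(t')\varrho(t')].
\end{equation}
Unitarity gives $\|w_k\|_1\le1$, and hence
\begin{equation}\label{s:speed}
\|\dot{\tilde\rho}\|_1\le\Gamma .
\end{equation}
The same expansion applies to $\partial_tw_k$. The contraction inserts a second operator of norm one, before or after $t'$, so also $\|\partial_tw_k\|_1\le\Gamma$. Since $w_k(t',t')=\tilde s_k(t')\tilde\rho(t')$, it follows that
\begin{equation}
\|w_k(t,t')-\tilde s_k(t')\tilde\rho(t)\|_1\le2\Gamma(t-t').
\end{equation}
We make this replacement in \eref{s:wick}, extend the integral to $-\infty$, and undo the tilde:
\begin{equation}\label{s:redfield}
\dot\rho=\mathcal H\rho+\sum_j\big([\Lambda_j\rho,s_j(t)]+\hc\big)+\xi,
\qquad
\Lambda_j=\sum_k\int_{-\infty}^tdt'\,C_{jk}(t-t')\,U(t,t')s_k(t')U(t,t')^\dagger .
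\end{equation}
By the Cauchy--Schwarz inequality, $4\sum_{jk}\int_0^\infty s|C_{jk}|ds\le\Gamma\tau_c$. The two changes therefore cost
\begin{equation}\label{s:xi}
\|\xi(t)\|_1\le2\Gamma^2\tau_c+4\sum_{jk}\int_{t-t_0}^\infty|C_{jk}(s)|\,ds,
\qquad
\int_0^T\|\xi\|_1dt\le\Gamma\tau_c(1+2\Gamma T).
\end{equation}
For white noise, \eref{s:redfield} is the exact Lindblad equation and $\xi=0$.

This is our only use of Gaussianity. For symmetric telegraph noise along a fixed axis, \eref{s:wick} holds exactly with $w_k(t,t')=\tilde s_k(t')\tilde\rho(t')$~\cite{Shapiro}. Equations~(\ref{s:speed})--(\ref{s:xi}), and with them all our results, thus also hold for weak noise of this kind.

\section{Normal Form of the Master Equation}\label{sec:normal}

This section shows that a small change of variables $\rho'=(1-\mathcal Q)\rho$ brings \eref{s:redfield} to the form
\begin{equation}\label{s:normal}
\dot\rho'=-i[H+K(H)+\beta(H),\rho']+\mathcal L_0\rho'+\sum_j\big([W_j\rho',\sigma_j]+\hc\big)+\xi' .
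\end{equation}
The map $\mathcal Q$ is $\mathcal O(\Gamma/\omega)$, and $\mathcal Q\rho$ has zero partial trace over the sensor, so the state of the apparatus is unchanged. The generator $\mathcal L_0$ and the linear map $\beta=\mathcal O(\Gamma/\omega)$ are time independent, act only on the sensor, and depend only on $C_{+-}$ and $C_{-+}$. The anisotropy enters the Hamiltonian through
\begin{equation}\label{s:K}
K(X)=\sum_jq_j(t)\,\sigma_jX\sigma_j,\qquad q_+=q_-^*=\frac{Ge^{2i\omega t}}{2i\omega}.
\end{equation}
The remaining terms obey
\begin{equation}\label{s:sizes}
\|W_j\|=\mathcal O\Big(\sqrt{\Gamma_j\Gamma}\,\frac{\varepsilon}{\omega}\Big),
\qquad
\int_0^T\|\xi'\|_1dt=\mathcal O(\mathcal E),\qquad
\mathcal E\equiv\frac{\Gamma}{\omega}+\delta\,\frac{\Gamma\varepsilon T}{\omega}.
\end{equation}
The derivation uses integration by parts, as in error bounds for the rotating-wave approximation~\cite{Burgarth}.

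\emph{Expansion in the control.} In $\Lambda_j$ we insert
$Us_kU^\dagger=s_k-i\int_{t'}^t[H(u),s_k]\,du+\mathcal O(\varepsilon^2(t-t')^2)$.
The remainder contributes $\mathcal O(\Gamma\varepsilon^2/\omega^2)$ to $\dot\rho$. Let $a_{jk}=\int_0^\infty C_{jk}(s)e^{-ik\omega s}ds$. At order zero, the terms with $k=-j$ give
\begin{equation}
\mathcal L_0\rho=\sum_j\Gamma_j\mathcal D[\sigma_{-j}]\rho-i[H_{\rm LS},\rho],
\qquad H_{\rm LS}=\sum_j({\rm Im}\,a_{j,-j})\,\sigma_j\sigma_{-j}.
\end{equation}
Because $\sigma_j^2=0$ and $a_{++}+a_{--}^*=G$, the terms with $k=j$ give $Ge^{2i\omega t}\sigma_+\rho\sigma_++\hc=\dot K(\rho)$. The first-order term is $\mathcal R(t)=\int_{t'<u<t}F(t,u,t')\,du\,dt'$, where
\begin{equation}
F(t'',u,t')\rho=-i\sum_{jk}C_{jk}(t''-t')\,\big[[H(u),s_k(t')]\rho,\;s_j(t'')\big]+\hc
\end{equation}

When $H=0$, the operator $\bar\rho=\rho-K(\rho)$ varies slowly: $\dot{\bar\rho}=\mathcal L_0\bar\rho+\mathcal O(\Gamma^2/\omega+\|\xi\|_1)$. If its transverse polarization is $\tr(\sigma_+\bar\rho)=re^{i\psi}/2$, then
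\begin{equation}
\tr\rho^2=\tr\bar\rho^2+Rr^2\sin(2\omega t+2\psi+\arg G)+\mathcal O(\Gamma^2/\omega^2),
\end{equation}
which gives \eref{eq:R}.

\emph{Removing the dependence on past controls.} Define
\begin{equation}
P(t)=\int_{t'<u<t<t''}F(t'',u,t')\,dt'du\,dt'',\qquad
\mathcal R_{\rm loc}(t)=\int_{t'<t<t''}F(t'',t,t')\,dt'dt'' .
\end{equation}
Then $\|P\|=\mathcal O(\varepsilon\Gamma\tau_c^2)$ and $\dot P=\mathcal R_{\rm loc}-\mathcal R$. At fixed $s=t''-t'$, the remaining integral in $\mathcal R_{\rm loc}$ is elementary, and
\begin{gather}
\mathcal R_{\rm loc}\rho=-i\sum_j\big[[H(t),\,d_j\sigma_{-j}+m_j\sigma_j]\rho,\;\sigma_j\big]+\hc,\\
d_j=\int_0^\infty s\,C_{j,-j}(s)e^{ij\omega s}ds,\qquad
m_j=e^{2ij\omega t}\int_0^\infty C_{jj}(s)\frac{\sin\omega s}{\omega}\,ds .
\end{gather}

\emph{Change of variables.} We take
\begin{equation}
\mathcal Q=K+K_0-P,\qquad K_0=-\sum_j({\rm Re}\,d_j)\,\mathcal D[\sigma_{-j}].
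\end{equation}
Each of the three maps has zero partial trace over the sensor. Differentiating $\rho'=(1-\mathcal Q)\rho$ cancels $\dot K$ and replaces $\mathcal R$ by $\mathcal R_{\rm loc}$. Products of two maps that are each proportional to the noise contribute $\mathcal O(\Gamma^2/\omega)$, and $[\mathcal H,P]=\mathcal O(\Gamma\varepsilon^2/\omega^2)$. Thus
\begin{equation}
\dot\rho'=\big(\mathcal H+\mathcal L_0+\mathcal R_{\rm loc}+[\mathcal H,K]+[\mathcal H,K_0]\big)\rho'+\xi',
\qquad \xi'=(1-\mathcal Q)\xi+\mathcal O(\delta\,\Gamma\varepsilon/\omega).
\end{equation}
With \eref{s:xi}, this proves the bound on $\xi'$ in \eref{s:sizes}.

To evaluate the first commutator, put $E_j=-iq_j[H,\sigma_j]$. Then $E_j^\dagger=E_{-j}$ and $\sum_j\sigma_jE_j=-iK(H)$, so
\begin{equation}
[\mathcal H,K]\rho=\sum_jE_j\rho\,\sigma_j+\hc=\sum_j\big([E_j\rho,\sigma_j]+\hc\big)-i[K(H),\rho].
\end{equation}
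For the second, $[\mathcal H,\mathcal D[L]]$ is the part of \eref{s:id} linear in $l$, evaluated at $l=-i[H,L]$. Collecting terms gives \eref{s:normal}, with
\begin{align}
\beta(H)&=-i\sum_j({\rm Re}\,d_j)\,J\big(\sigma_{-j},-i[H,\sigma_{-j}]\big),\\
W_j&=({\rm Im}\,d_j)\,[H,\sigma_{-j}]-i(m_j+q_j)[H,\sigma_j].
\end{align}

\emph{Size of $W_j$.} The one-sided integrals in $W_j$ combine into spectra:
\begin{equation}
{\rm Im}\,d_j=-\tfrac12S_{j,-j}'(j\omega),\qquad
m_j+q_j=\frac{e^{2ij\omega t}}{2ij\omega}\,S_{jj}(j\omega).
\end{equation}
The function $S=S_{j,-j}$ is nonnegative and has $|S''|\le\Gamma\tau_c^2$. Hence $S+hS'+h^2\Gamma\tau_c^2/2\ge0$ for every real $h$, which implies $S'^2\le2\Gamma\tau_c^2S$. This bounds the first coefficient by $\tau_c\sqrt{\Gamma_j\Gamma}$. Equation~(\ref{s:pos}) bounds the second by $\sqrt{\Gamma_j\Gamma}/2\omega$. This completes the proof of \eref{s:sizes}. In particular, $W_j=0$ whenever $\Gamma_j=0$.

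\section{Analytical Results for the Memory Sequence}\label{sec:memory}

Here we derive \eref{eq:osc}, for any $t_0\le0$. In each period the helper is a fresh qubit in the pure state $\rho_\psi$ with $\langle\sigma_+\rangle=e^{i\psi}/2$. The swap is generated by $H=(\varepsilon/2)\,\mathrm{SWAP}$. The coupling windows start at $t_n=\pi/\varepsilon+nt_p$, where $t_p$ is the period. In them,
\begin{equation}
H=\frac{\varepsilon}{2}Z_M\otimes V(t),\qquad V(t)=e^{2i\omega t}\sigma_++\hc
\end{equation}
Our choices of $\tau$ and $t_p$ give
\begin{equation}\label{s:timing}
\tau/t_p=1-\mathcal O(\sqrt\delta),\qquad
\Gamma t_p=\mathcal O(\sqrt\delta),\qquad
\varepsilon^2t_p/\omega=\mathcal O(\sqrt\delta),\qquad
V(t+t_p)=-V(t).
\end{equation}

Let $|0\rangle$ and $|1\rangle$ be the memory states with $Z_M=+1$ and $-1$. Define the sensor operator $x=2\tr_{\rm helpers}\langle0|\rho'|1\rangle$. Since $\mathcal Q$ leaves the apparatus state unchanged, $\tr x=c$ exactly.

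\emph{Noiseless evolution in a window.} For $Z_M=\pm1$, the control propagator from $t_n$ to $t_n+u$ is
\begin{equation}\label{s:U}
U_\pm(u)=e^{i\omega u\sigma_z}\Big[\cos\frac{\omega_du}{2}-i\,\frac{2\omega\sigma_z\pm\varepsilon V(t_n)}{\omega_d}\sin\frac{\omega_du}{2}\Big],
\qquad\omega_d=\sqrt{4\omega^2+\varepsilon^2}.
\end{equation}
Put $N=U_-U_+^\dagger$ inside the windows and $N=1$ outside. Then $\|N-1\|\le\varepsilon/\omega$. Also $N$ is continuous, because $\omega_d\tau$ is a multiple of $2\pi$. Since $0\le\omega_d-2\omega\le\varepsilon^2/4\omega$, we have $U_\pm=1+\mathcal O(\sqrt\delta)$ throughout a window.

Now consider two consecutive periods beginning at a time $t_b$. Without noise, each swap replaces $x$ by $(\tr x)\rho_\psi$, and each complete window preserves $\tr x$. By \eref{s:speed}, the noise changes the state by only $\mathcal O(\Gamma t_p)$ during these periods. Therefore, in both windows,
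\begin{equation}\label{s:x}
x(t)=c(t_b)\,\rho_\psi+\mathcal O(\sqrt\delta).
\end{equation}

\emph{Accumulated phase.} The quantity $f=\tr(Nx)$ equals $c$ outside the windows. It is conserved by the control alone, which evolves $x$ to $U_+xU_-^\dagger$. The terms of \eref{s:normal} containing $\mathcal L_0$ and $W_j$ have zero partial trace over the sensor, so they affect $f$ only through $N-1$. Outside the windows the Hamiltonian terms do not involve the memory, and $\dot f=\mathcal O(\|\xi'\|_1)$. Inside a window,
\begin{equation}\label{s:fdot}
\dot f=-i\varepsilon\tr[K(V)x]-i\varepsilon\tr[\beta(V)x]+\tr[(N-1)\mathcal L_0x]
+\mathcal O\big(\Gamma\varepsilon^2/\omega^2+\|\xi'\|_1\big).
\end{equation}
Each of the three displayed terms is a linear function of $x$ with norm $\mathcal O(\Gamma\varepsilon/\omega)$. Substituting \eref{s:x} thus costs $\mathcal O(\sqrt\delta\,\Gamma\varepsilon/\omega)$.

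We compare equal values of $u$ in the two windows. The sign of $V$ reverses, so the terms with $\beta(V)$ cancel. The reversal also exchanges $U_+$ and $U_-$, and so replaces $N$ by $N^\dagger$. By unitarity,
\begin{equation}
(N-1)+(N^\dagger-1)=-(N-1)^\dagger(N-1)=\mathcal O(\varepsilon^2/\omega^2),
\end{equation}
so the terms with $\mathcal L_0$ cancel up to $\mathcal O(\Gamma\varepsilon^2/\omega^2)$. The first term is the same in both windows, because
\begin{equation}
K(V)=\frac{G}{2i\omega}\sigma_++\hc,\qquad
\varepsilon\tr[K(V)\rho_\psi]=\frac{\varepsilon}{2\omega}{\rm Im}\big(Ge^{i\psi}\big)=\Omega .
\end{equation}
Integrating \eref{s:fdot} and using \eref{s:timing}, we find
\begin{equation}
c(t_b+2t_p)=e^{-2i\Omega t_p}c(t_b)
+\mathcal O\Big(\sqrt\delta\,\frac{\Gamma\varepsilon t_p}{\omega}+\int_{t_b}^{t_b+2t_p}\|\xi'\|_1dt\Big).
\end{equation}
The multiplier has modulus one, so errors from successive pairs of periods add without amplification. An unfinished final pair contributes $\mathcal O(\varepsilon/\omega+\Gamma\varepsilon t_p/\omega)=\mathcal O(\delta)$, apart from its share of $\xi'$. With $c(0)=1$ and \eref{s:sizes}, this proves \eref{eq:osc}.

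For two baths, choose $\psi$ so that ${\rm Im}[(G_1-G_0)e^{i\psi}]=|G_1-G_0|$. The two memory frequencies then differ by $\varepsilon\Delta$. The memory populations are conserved, so the trace distance between the memory states is
\begin{equation}\label{s:attain}
\tfrac12|c_1-c_0|=\sin(\varepsilon\Delta T/2)+\mathcal O(\sqrt\delta),\qquad \varepsilon\Delta T\le\pi .
\end{equation}

\section{Analytical Results for Arbitrary Protocols}\label{sec:bound}

We now prove the matching upper bound, with $t_0=0$. We use a two-sided master equation~\cite{Molmer}, and separate coherent from diffusive growth as in Ref.~\cite{Demkowicz}. A superscript $h=0,1$ labels the bath. The control $H$ and the maps $\mathcal L_0$ and $\beta$ are the same for both baths.

\emph{Reduction to Lindblad form.} Put $L_j=\sqrt{\Gamma_j}\,\sigma_{-j}$ and $l_j^h=W_j^h/\sqrt{\Gamma_j}$, with $l_j^h=0$ if $\Gamma_j=0$. By \eref{s:sizes},
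\begin{equation}\label{s:l}
\|l_j^h\|^2=\mathcal O(\Gamma\varepsilon^2/\omega^2).
\end{equation}
By \eref{s:id}, the generator in \eref{s:normal} differs only by $\sum_j\mathcal D[l_j^h]$ from the Lindblad generator with jump operators and Hamiltonian
\begin{equation}
L_j^h=L_j+l_j^h,\qquad
H^h=H+H_{\rm LS}+\beta(H)+K^h(H)-i\sum_jJ(L_j,l_j^h).
\end{equation}
Let $\rho_{hh}$ solve this Lindblad equation with initial value $\rho(0)$. Lindblad propagators contract the trace norm. By Duhamel's formula and Eqs.~(\ref{s:sizes}) and (\ref{s:l}), the true state at time $T$ is therefore within $\mathcal O(\mathcal E)$ of $\rho_{hh}(T)$.

\emph{Overlap of the two evolutions.} Adjoin a fictitious flag qubit, with Hamiltonian $H^0\oplus H^1$, jump operators $L_j^0\oplus L_j^1$, and initial state $\rho(0)\otimes|+\rangle\langle+|$. The solution is a density matrix with blocks $\rho_{hh'}/2$. Purifying it at any given time yields unit vectors $\Psi_0$ and $\Psi_1$ such that $\rho_{hh'}=\tr_E|\Psi_h\rangle\langle\Psi_{h'}|$. Their overlap $g=\tr\rho_{10}$ obeys
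\begin{equation}
\dot g=\tr\Big\{\Big[-i(H^1-H^0)+\sum_j\Big(L_j^{0\dagger}L_j^1-\tfrac12L_j^{1\dagger}L_j^1-\tfrac12L_j^{0\dagger}L_j^0\Big)\Big]\rho_{10}\Big\}.
\end{equation}
With $z_j=l_j^1-l_j^0$, the $j$th summand equals $J(L_j,z_j)+J(l_j^0,z_j)-\frac12z_j^\dagger z_j$. Its first term cancels the corresponding term in $-i(H^1-H^0)$, and the other two are controlled by \eref{s:l}. Hence
\begin{equation}\label{s:gdot}
\big|\dot g+i\langle\Psi_0|\Xi|\Psi_1\rangle\big|\le\alpha,\qquad
\Xi=K^1(H)-K^0(H),\qquad\alpha=\mathcal O(\Gamma\varepsilon^2/\omega^2).
\end{equation}
The Hermitian operator $\Xi$ is off-diagonal in the sensor basis. Its upper block is $(q_+^1-q_+^0)\langle\downarrow|H|\uparrow\rangle$, so
\begin{equation}\label{s:b}
\|\Xi\|\le b\equiv\varepsilon\Delta/2 .
\end{equation}

Write $|g|=\cos\Theta$ and $\Psi_1=g\Psi_0+\sin\Theta\,\Psi_\perp$, with $\Psi_\perp$ a unit vector orthogonal to $\Psi_0$. The component along $\Psi_0$ in \eref{s:gdot} changes only the phase of $g$. For $0<\Theta<\pi/2$ it follows that
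\begin{equation}
\dot\Theta\le b+\alpha/\sin\Theta .
\end{equation}
Let $\theta=\sqrt{\alpha T}$. We may assume $\theta<1$, since \eref{s:Theta} below is otherwise trivial. Integrating from the last time at which $\Theta\le\theta$ gives $\Theta(T)\le bT+\theta+\theta^2/\sin\theta\le bT+3\theta$. If $\Theta$ reaches $\pi/2$ before $T$, the same estimate at the first such time shows that $bT+3\theta\ge\pi/2$. In every case,
\begin{equation}\label{s:Theta}
\Theta(T)\le\min\{\pi/2,\;bT+3\sqrt{\alpha T}\}.
\end{equation}
The trace distance between $\rho_{00}$ and $\rho_{11}$ is at most that between their purifications, which is $\sin\Theta$. Thus, for every protocol and every $T$,
\begin{equation}\label{s:final}
D(T)\le\sin\big(\min\{\pi/2,\,bT\}\big)+\mathcal O\Big(\sqrt{\Gamma\varepsilon^2T/\omega^2}+\mathcal E\Big).
\end{equation}
For $\varepsilon\Delta T\le\pi$, we have $\Gamma\varepsilon T/\omega\le\pi\Gamma/\omega\Delta$, and the error is $\mathcal O(\sqrt\delta)$. Together with \eref{s:attain}, this proves \eref{eq:opt}.

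If $\Gamma_++\Gamma_-$ is at least a fixed fraction of $\Gamma$, the bound also holds when the sensor idles in the bath for any time before it first meets the apparatus at $t=0$. While it idles, $\mathcal L_0$ damps the traceless difference between the two operators $\rho'$ at a rate of at least $(\Gamma_++\Gamma_-)/2$. The remainder feeds this difference at a rate $\mathcal O(\Gamma^2/\omega)$, apart from a transient of total weight $\mathcal O(\Gamma/\omega)$. The states at $t=0$ therefore differ by $\mathcal O(\Gamma/\omega)$, which is already included in $\mathcal E$.

\section{Analytical Results for Conventional Protocols}\label{sec:conv}

The form of \eref{eq:conv} is preserved in our interaction picture. Since $\sigma_j\sigma_z\sigma_j=0$, the Hamiltonian correction now acts on the sensor alone:
\begin{equation}
K^h(H)=p_+^h\sigma_++p_-^h\sigma_-,\qquad p_-^h=(p_+^h)^*,\qquad |p_\pm^h|=\mathcal O(\Gamma\varepsilon/\omega),
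\end{equation}
where the $p_\pm^h(t)$ are complex numbers. Choose $j$ so that $\Gamma_j$ is at least a fixed fraction of $\Gamma$. Direct expansion shows that
\begin{equation}
-i[K^h(H),\rho]=[\,ip_j^h\rho,\sigma_j]+\hc
\end{equation}
We may therefore remove $K^h(H)$ from \eref{s:normal} by replacing $W_j^h$ with $W_j^h+ip_j^h$. Our choice of $j$ ensures that \eref{s:l} still holds. The argument of Section~\ref{sec:bound} then applies with $\Xi=0$, and gives \eref{s:final} with $b=0$. Finally, $\Gamma\varepsilon^2T/\omega^2\le\delta\,\Gamma\varepsilon T/\omega$ and $D\le1$, which yields \eref{eq:slow}.

\end{document}
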